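# Exact recurrence quantification analysis in almost linear time, with an application to a chaotic chemical reaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Recurrence quantification analysis (RQA) rests on the histogram of diagonal line lengths of a recurrence plot. For $N$ data points, existing methods either take quadratic time or give up exactness. We give a deterministic algorithm that returns the whole histogram exactly and uses only the data.

For a smooth invertible system seen through a generic observable, with line counts decaying at an exponential rate $\kappa$, it runs in time $N^{1+H/(H+\kappa)+o(1)}$. Here $H$ is a tail entropy that tends to zero with the threshold. On hyperbolic attractors, at small fixed thresholds, the time is $N^{1+o(1)}$. On stable limit cycles it is almost linear on average over thresholds. For arbitrary series, a strongly subquadratic algorithm would refute the Strong Exponential Time Hypothesis. We describe the consequences for Olsen's model of the peroxidase–oxidase reaction.

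## I. Introduction

### A. Recurrence quantification analysis

Recurrence plots go back to Eckmann, Kamphorst and Ruelle [1], and their quantifiers to Webber and Zbilut [2]. From a series $x_1,\dots,x_{N+(d-1)\tau}$ one forms the delay vectors $y_i=(x_i,x_{i+\tau},\dots,x_{i+(d-1)\tau})$, $1\le i\le N$. Given a corridor $0\le\delta_l<\delta_h$, put

$$R_{ij}=1\iff \delta_l\le\|y_i-y_j\|_\infty\le\delta_h, \tag{1}$$

and put $R_{ij}=0$ otherwise, including outside $[1,N]^2$.

A *line* is a maximal run of ones along a diagonal. Let $P(\ell)$ count the lines of length $\ell$, and let $\Lambda(\ell)=\sum_{k\ge\ell}P(k)$. The main diagonal, or any fixed Theiler window, can be removed from $P$ in time $O(N)$. After this removal, the four usual quantifiers are

$$\%\mathrm{REC}=\frac{100}{N^2}\sum_{\ell\ge1}\ell P(\ell),\qquad \%\mathrm{DET}=100\,\frac{\sum_{\ell\ge2}\ell P(\ell)}{\sum_{\ell\ge1}\ell P(\ell)},$$

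$$S=-\sum_{\ell\ge2}\frac{P(\ell)}{\Lambda(2)}\log_2\frac{P(\ell)}{\Lambda(2)},\qquad L_{\max}=\max\{\ell:P(\ell)>0\}.$$

Castellini and Romanelli [3] used them to locate the transition to chaos in a chemical model. Faced with quadratic cost, they merged entries of $R$ into a $10240\times10240$ matrix, and noted that this can distort the quantifiers.

Later exact methods reduce memory or use parallel hardware, but remain quadratic [4–6]. Schultz et al. [7] reach $O(N\log N)$ for several quantifiers, exactly at threshold zero and approximately otherwise. Marwan [6] also proposes sampling the lines. The quantities %REC and %DET reduce to finitely many correlation sums [8], which range counting [9] evaluates in almost linear time. That argument does not give $S$ or $L_{\max}$, which involve lines of unbounded length. We know of no earlier exact, strongly subquadratic method for the histogram of a chaotic series at a positive threshold.

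In chaotic records, line counts typically decay exponentially, at a rate related to the correlation entropy [10]. We express this by the condition

$$\Lambda(\ell)\le N^{o(1)}\big(N+N^2e^{-\kappa\ell}\big)\quad\text{uniformly in }\ell\ge1, \tag{2}$$

with $\kappa>0$. It allows order $N^2$ lines in total, so listing all lines is too slow.

### B. The dynamical systems

The system studied in [3] is Olsen's model [11] of the peroxidase–oxidase (PO) reaction:

$$\begin{aligned}
\dot A&=k_7-k_{-7}A-k_3ABY, & \dot X&=k_1BX-2k_2X^2+3k_3ABY-k_4X+k_6,\\
\dot B&=k_8-k_1BX-k_3ABY, & \dot Y&=2k_2X^2-k_5Y-k_3ABY.
\end{aligned}$$

Simulations show periodic and chaotic oscillations as $k_3$ varies.

More generally, let $f$ be a $C^\infty$ map of $\mathbb R^n$, such as the time-$h$ map of a smooth flow, and let $K$ be compact with $f(K)\subset K$. Our standing assumption is that **$f$ is injective on $K$ and has at most countably many periodic points there**.

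The observable is $\varphi=\varphi_0+p$, where $\varphi_0$ is any $C^1$ function and $p$ is a polynomial of degree at most $4n+3$. As in embedding theory [12], "almost every $\varphi$" refers to Lebesgue measure on the coefficients of $p$.

A series is a *$(T,\sigma)$-record* if any $T$ consecutive values differ by at most $\sigma$, entry by entry, from $\varphi(z),\dots,\varphi(f^{T-1}z)$ for some $z\in K$. This allows small measurement, rounding and integration errors. An exactly observed orbit is a $(T,0)$-record for every $T$.

Put $d_\ell(z,z')=\max_{0\le k<\ell}|f^kz-f^kz'|$ and $B_\ell(z,r)=\{z'\in K:d_\ell(z,z')\le r\}$. Let $M_\ell(z,r,\eta)$ be the least number of sets of $d_\ell$-diameter at most $\eta$ that cover $B_\ell(z,r)$. The *tail entropy* at scale $r$ is

$$h^*(r)=\lim_{\eta\to0}\limsup_{\ell\to\infty}\frac1\ell\ln\sup_{z\in K}M_\ell(z,r,\eta).$$

We use two known facts.

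- For $C^\infty$ maps of compact manifolds, $h^*(r)\to0$ as $r\to0$. This is Buzzi's theorem [13], based on Yomdin's work. It applies here because $f|_K$ extends to a smooth map of a large torus.
- For expansive homeomorphisms and time-$h$ maps of hyperbolic flows, $h^*(r)=0$ for small $r$ [14]. Maps with this property are called *entropy expansive*.

## II. Algorithms and results

### A. Computational setup

We count arithmetic operations, comparisons and memory accesses. Rounding is used only to find grid cells. The parameters $d$ and $\tau$ are fixed, and $\tilde O$ hides powers of $\log N$.

The entry $R_{ij}$ is determined by at most $4d$ *tests*. Each compares one difference $x_{i+s\tau}-x_{j+s\tau}$, $0\le s<d$, with a number $c$ in $\Gamma=\{\pm\delta_h,\pm\delta_l\}$. If $\delta_l=0$, we take $\Gamma=\{\pm\delta_h\}$.

A *block* is a nonempty set $I\times J$ of index pairs, stored as a list of rows and a list of columns. Its *size* is $|I|+|J|$. Our basic operation is Bentley's divide and conquer [9].

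**Lemma 1 (splitting).** Given a test, a block of size $w$ can be partitioned in time $O(w\log w)$ into blocks on which the outcome is constant. Each new block has a depth $t\in\{0,\dots,\lceil\log_2w\rceil\}$, and its size $w'$ satisfies $w'-1\le2^{-t}(w-1)$. Each row and each column lies in at most one new block of each depth.

*Proof.* Give row $i$ the key $x_{i+s\tau}-c$ and column $j$ the key $x_{j+s\tau}$. Sort all $w$ items, breaking ties so that the outcome depends only on whether the row precedes the column. Build a balanced binary tree on this list.

At each internal node, output the left rows times the right columns, and the right rows times the left columns, omitting empty products. Each pair is output once, at its lowest common ancestor. A node of depth $t$ holds at most $\lceil w/2^t\rceil\le1+2^{-t}(w-1)$ items, and each item enters at most one of its two blocks. ∎

As in box-assisted methods [15], we also use a grid, of width $\rho$. The *cell* of a vector is obtained by applying $x\mapsto\lfloor x/\rho\rfloor$ to each coordinate. A test $(s,c)$ is *undecided* for cells $u,v$ if $|(u_s-v_s)\rho-c|\le\rho$. Otherwise the cells determine its outcome. If it is undecided, the tested difference is within $2\rho$ of $c$. We also allow *no grid*, meaning a single cell with every test undecided.

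**The block procedure.**

*Step 0.* Keep the blocks $\{1\}\times[1,N]$ and $[2,N]\times\{1\}$. Split $[2,N]^2$ successively by the tests at $(i-1,j-1)$, and keep the blocks on which $R_{i-1,j-1}=0$.

*Step $k\ge1$.* In each current block, do the following.

1. Delete indices larger than $N-k+1$.
2. Group the rows by the cell of $y_{i+k-1}$, and the columns by the cell of $y_{j+k-1}$.
3. Pair each row group with each column group whose cell differs by at most $\delta_h/\rho+1$ in every coordinate. All other pairs fail (1).
4. Split each resulting block by its undecided tests at $(i+k-1,j+k-1)$, in a fixed order.
5. Keep the blocks on which $R_{i+k-1,j+k-1}=1$.

By induction, the blocks after step $k\ge1$ partition the first points of the lines of length at least $k$. Hence $\Lambda(k)=\sum|I||J|$.

Run the same steps simultaneously on the reversed sequence of vectors. This gives the last points of the same lines. Let $W_k$ be the total size of the blocks of both runs after step $k$.

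*Stopping.* Stop at the first $k\ge1$ with $\Lambda(k)\le W_0+\dots+W_k$. For $\ell<k$, set $P(\ell)=\Lambda(\ell)-\Lambda(\ell+1)$. Then list the first and last points of the remaining lines, and sort them along each diagonal. Lines on a diagonal are disjoint, so the $a$-th first point and the $a$-th last point bound the same line. This gives all remaining lengths without traversing any line.

The output is exact for every series and every $\rho$. Two quantities control the cost.

- $Q_k$ is the maximum over $i$ of the number of distinct cell sequences of $y_j,\dots,y_{j+k-1}$, where $j$ ranges over the indices with $\|y_{i+t}-y_{j+t}\|_\infty\le\delta_h$ for $0\le t<k$.
- $b_k$ is the largest number of undecided tests along $k$ consecutive entries of a diagonal.

Set $Q_0=1$ and $b_0=0$.

**Lemma 2.** For fixed $\rho$, every $\ell\ge1$ and every $\theta>0$, the procedure takes time

$$\tilde O\Big(N+\Lambda(\ell)+\sum_{k\le\ell}W_k\Big),\qquad\text{where}\quad W_k\le 8N(2N)^\theta\,Q_k\,(1-2^{-\theta})^{-b_k-4d}. \tag{3}$$

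*Proof.* Step 0 costs $\tilde O(N)$. In a later step, pairing the groups multiplies the total size by a constant, and each of at most $4d$ splittings multiplies it by $O(\log N)$. So step $k$ costs $\tilde O(W_{k-1})$, and $W_k=\tilde O(W_{k-1})$.

If the procedure stops at $k$, its total cost, including the listing, is $\tilde O(N+W_0+\dots+W_{k-1})$. If $k>\ell$, the stopping rule gives $W_0+\dots+W_{k-1}<\Lambda(k-1)\le\Lambda(\ell)$. This proves the time bound.

To bound $W_k$, fix a row $i$. A surviving block containing it is determined by three things:

- the initial block, for which there are at most two choices;
- the cell sequence shared by its columns, for which there are at most $Q_k$ choices;
- the depths $t_1,\dots,t_b$ of the splittings that produced it.

The first two determine $b$, and $b\le b_k+4d$. Size minus one starts below $2N$, never increases, and remains at least $1$. By Lemma 1, therefore, $t_1+\dots+t_b\le\log_2(2N)$. The number of such sequences is at most

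$$\sum_{t_1,\dots,t_b\ge0}(2N)^\theta\,2^{-\theta(t_1+\dots+t_b)}=(2N)^\theta(1-2^{-\theta})^{-b}.$$

The same count holds for columns and for the reversed run. Summing over the $2N$ rows and columns of both runs gives (3). ∎

Counting depth sequences is the standard way to analyse range trees in growing dimension [16]. What is specific to (3) is that only undecided tests enter the exponent.

**The algorithm** interleaves the block procedure with no grid, the block procedures with $\rho=2^{-a}$ for $0\le a\le\log_2N$, and the procedure in the proof of Theorem 3 below. It returns the first answer obtained. This costs a factor $O(\log N)$ and leaves no parameter to tune.

### B. Application to chaotic dynamics

**Theorem 1.** For almost every $\varphi$ there are a countable set $E\subset(0,\infty)$ and a function $H(\delta)\ge0$, tending to $0$ as $\delta\to0$, with the following property.

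Let $\delta_l,\delta_h\notin E$, let $H=H(\delta_h)$, and let $\gamma>0$. There are $T$, $\sigma>0$ and $C$ such that, on every $(T,\sigma)$-record and for every $\ell\ge1$, the algorithm computes $P$ exactly in time at most

$$CN^\gamma\big(Ne^{(H+\gamma)\ell}+\Lambda(\ell)\big). \tag{4}$$

In particular, on an exactly observed orbit satisfying (2), the time is at most

$$N^{1+H/(H+\kappa)+o(1)}. \tag{5}$$

If $f$ is entropy expansive on $K$, then $H=0$ for all small $\delta_h$.

No hyperbolicity or invariant measure is assumed, and $d$ need not be large enough to embed the attractor.

The first step is to show that orbits rarely meet a threshold. We use the transversality method of [12]. The conclusion resembles the small boundary property of topological dynamics [17]. Put $m=2n+2$.

**Lemma 3.** For almost every $\varphi$:

1. $\varphi$ separates the periodic points of $K$ and takes no dyadic rational value on them.
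2. If $z\ne z'$ in $K$ are not both periodic, then for every $c\in\mathbb R$ the equation $\varphi(f^kz)-\varphi(f^kz')=c$ has fewer than $m$ solutions $k\ge0$.
3. For every $z\in K$ and every dyadic rational $c$, the equation $\varphi(f^kz)=c$ has at most $n$ solutions $k\ge0$.

*Proof.* Part 1 excludes countably many hyperplanes of polynomials.

For part 2, fix $k_1<\dots<k_m$ and consider the linear forms $L_s(p)=p(f^{k_s}z)-p(f^{k_s}z')$. We claim that they are independent. They involve at most $4n+4$ points, where polynomials of degree at most $4n+3$ take arbitrary values. So a relation $\sum\lambda_sL_s=0$ means that the total coefficient of each point vanishes.

By injectivity, a nonperiodic point has an orbit of distinct points, which meets no periodic orbit. There are two cases.

- If the orbits of $z$ and $z'$ are disjoint, the nonperiodic one forces all $\lambda_s=0$.
- Otherwise both points are nonperiodic and, after exchanging them if necessary, $z'=f^tz$ with $t\ge1$. If $s$ is the largest index with $\lambda_s\ne0$, then $f^{k_s+t}z$ has total coefficient $-\lambda_s$, a contradiction.

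Let $U\subset\mathbb R^{2n}$ be the open set of pairs for which the forms are independent, and let $\mathcal P$ be the space of polynomials. On $U\times\mathbb R\times\mathcal P$, the map

$$(z,z',c,p)\mapsto\big(\varphi(f^{k_s}z)-\varphi(f^{k_s}z')-c\big)_{s=1}^m$$

is a $C^1$ submersion. Its zero set is a manifold of dimension $2n+1+\dim\mathcal P-m=\dim\mathcal P-1$, so its projection to $\mathcal P$ has measure zero. Take the union over all choices of times.

For periodic $z$, part 3 follows from part 1. For nonperiodic $z$, apply the same argument to the $n+1$ independent forms $p(f^{k_s}z)$, with $c$ fixed. The zero set again has dimension $\dim\mathcal P-1$, and there are countably many $c$. ∎

Fix such a $\varphi$, and let $E$ be the set of values $|\varphi(z)-\varphi(z')|$ at distinct periodic points. If $\delta_l,\delta_h\notin E$, then for each $c\in\Gamma$, *every* pair in $K^2$ has observed difference $c$ fewer than $m$ times.

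Part 1, and part 2 with $c=0$, show that $m$ consecutive observations determine the state. By compactness,

$$r(\delta)=\sup\big\{|z-z'|:\ z,z'\in K,\ |\varphi(f^kz)-\varphi(f^kz')|\le\delta\text{ for }0\le k<m\big\}$$

tends to $0$ with $\delta$. Define

$$H(\delta)=h^*(r(2\delta)).$$

The stated properties of $H$ follow from the two facts in Section I B.

We also need the following observation.

**(∗)** Let $g$ be a continuous function on a compact dynamical system, and suppose every orbit meets $\{g=0\}$ at most $b$ times. For each $\beta>0$ there is $\eta>0$ such that, for all large $T$, every orbit has $|g|\le\eta$ at no more than $\beta T$ of its first $T$ times.

To see this, take an integer $T_1>2b/\beta$. By compactness, for small $\eta$ no orbit has $b+1$ such times among its first $T_1$. The count up to time $T$ is then at most $b(T/T_1+1)$.

**Lemma 4.** For every $\beta>0$ there are $\rho=2^{-a}$, $T$, $\sigma>0$ and $C$ such that every $(T,\sigma)$-record satisfies

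$$b_k\le\beta k+C,\qquad Q_k\le Ce^{(H+\beta)k}\qquad(k\ge0).$$

*Proof.* Take a small $\beta'>0$. We choose $\rho$ first, then $\sigma$, then $T$.

*Undecided tests.* Apply (∗) to $f\times f$ and the functions $\varphi(z)-\varphi(z')-c$, $c\in\Gamma$, with fraction $\beta'$. This gives $\eta_1>0$. Choose $\rho=2^{-a}\le\min(1,\eta_1/4)$.

If $\sigma\le\rho$, an undecided test places the true difference within $2\rho+2\sigma\le\eta_1$ of $c$. For each $c$, a scalar difference enters at most $d$ tests. Hence two windows of $T$ scalar values produce at most $4d\beta'T$ undecided tests.

*Cell sequences.* Only finitely many points of $\rho\mathbb Z$ lie within $\rho$ of $\varphi(K)$. By Lemma 3(3) and (∗), there is $\eta_2\in(0,\rho/2)$ such that, for large $T$, each observed orbit is within $\eta_2$ of $\rho\mathbb Z$ at no more than $\beta'T$ of its first $T$ times.

Choose $\eta_3>0$ so that states of $K$ at distance at most $\eta_3$ have their first $m$ observations within $\eta_2/2$. Put $\sigma=\min(\eta_2,\delta_h)/2$.

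Fix a window of length $T$, with associated state $z$. Any window within $\delta_h$ of it has a state $z'$ whose first $T$ true observations are within $2\delta_h$ of those of $z$. Therefore

$$z'\in B_{T-m+1}\big(z,r(2\delta_h)\big).$$

For large $T$, uniformly in $z$, this ball is covered by at most $e^{(H+\beta')T}$ subsets of $K$ of $d_{T-m+1}$-diameter at most $\eta_3$.

Choose a point $w$ in one of these subsets. Every window whose state lies in that subset is within $\eta_2/2+\sigma\le\eta_2$ of $\varphi(w),\dots,\varphi(f^{T-1}w)$. Its cells are thus determined except at $\beta'T$ times at most, and at each of those there are at most two choices. Altogether there are at most $e^{(H+\beta')T}2^{\beta'T}\le e^{(H+2\beta')T}$ cell sequences.

*Concatenation.* Put $T_0=T-(d-1)\tau$, and take $T$ so large that $T_0\ge\tau$. The entries of $T_0$ consecutive delay vectors then form exactly one scalar window of length $T$.

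Cut $k$ steps into stretches of length $T_0$ and a shorter remainder. The remainder contributes at most $4dT_0$ tests and at most $(2\delta_h/\rho+2)^{dT_0}$ cell sequences. Hence

$$b_k\le4d\beta'\,\frac{T}{T_0}\,k+C,\qquad Q_k\le C\exp\Big((H+2\beta')\frac{T}{T_0}\,k\Big).$$

Taking $\beta'$ small and then $T$ large proves the lemma. ∎

*Proof of Theorem 1.* Put $\theta=\gamma/2$, and choose $\beta>0$ with $\beta\,[1-\ln(1-2^{-\theta})]\le\gamma$. For large $N$, the grid from Lemma 4 is among those the algorithm tries. For that grid, (3) gives

$$W_k\le C'N^{1+\gamma/2}e^{(H+\gamma)k}.$$

Summing over $k\le\ell$ and absorbing the logarithms in $N^{\gamma/2}$ gives (4).

Under (2), take $\ell=\lceil\ln N/(H+\kappa)\rceil$. Both $Ne^{H\ell}$ and $N^2e^{-\kappa\ell}$ are then $O(N^{1+H/(H+\kappa)})$. For an exactly observed orbit $\gamma$ is arbitrary, which gives (5). ∎

Condition (2) holds for typical orbits of exponentially mixing systems with positive correlation entropy. The argument is a first-moment estimate of the kind used in [18].

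**Proposition.** Let $\mu$ be an invariant probability measure on $K$. Suppose that, for some $\alpha,\kappa,r_0>0$, all Lipschitz $u,v$ and all $t,\ell\ge1$,

$$\Big|\int u\,(v\circ f^t)\,d\mu-\int u\,d\mu\int v\,d\mu\Big|\le C\|u\|_{\rm Lip}\|v\|_{\rm Lip}e^{-\alpha t},\qquad\int\mu(B_\ell(z,r_0))\,d\mu(z)\le Ce^{-\kappa\ell}.$$

If $r(\delta_h)\le r_0/4$, then $\mu$-almost every exactly observed orbit satisfies (2).

*Proof.* Let $Z_{N,\ell}$ count the pairs $i,j\le N$ with $d_\ell(f^iz,f^jz)\le r_0/4$. Then $\Lambda(\ell+m-1)\le Z_{N,\ell}$. Since $Z_{N,\ell}$ decreases in $\ell$, it suffices to treat $\ell\le\lceil\ln N/\kappa\rceil$.

Let $L\ge1$ be a Lipschitz constant of $f$ on $K$. Take a partition of unity $\{u_a\}$ on $K$ whose supports have diameter at most $r_0/(4L^\ell)$, and choose a point $w_a$ in each support. Let $v_a$, with values in $[0,1]$, equal $1$ on $B_\ell(w_a,r_0/2)$ and vanish outside $B_\ell(w_a,3r_0/4)$. The number of these functions and their Lipschitz norms can be taken to be $N^{O(1)}$. They satisfy

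$$\mathbf 1[d_\ell(z,z')\le r_0/4]\le\sum_au_a(z)v_a(z')\le\mathbf 1[d_\ell(z,z')\le r_0].$$

Consequently

$$\mu\{z:d_\ell(z,f^tz)\le r_0/4\}\le Ce^{-\kappa\ell}+N^{O(1)}e^{-\alpha t}.$$

Use this when $|i-j|\ge\ln^2N$, and the trivial bound otherwise. We get $\mathbb EZ_{N,\ell}=O(N\ln^2N+N^2e^{-\kappa\ell})$.

For $N=2^s$, Markov's inequality shows that this bound is exceeded by a factor $s^3$, for at least one of the $O(s)$ values of $\ell$, with probability $O(s^{-2})$. The Borel–Cantelli lemma and monotonicity in $N$ finish the proof. ∎

The SRB measure of a mixing Axiom A attractor of a diffeomorphism satisfies both hypotheses, by exponential mixing and the Gibbs property [19]. The map is expansive on the attractor and has countably many periodic points there. We obtain the following.

**Corollary.** On a mixing Axiom A attractor of a $C^\infty$ diffeomorphism, take almost any observable and any sufficiently small fixed thresholds outside a countable set. For SRB-almost every orbit, $P$ and all four quantifiers are computed exactly in time and memory $N^{1+o(1)}$.

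The exponent $1$ is optimal, since the data must be read.

### C. Application to noisy and periodic records

The next bound needs neither deterministic dynamics nor a generic observable.

**Theorem 2.** On any series satisfying (2), the algorithm takes time at most $N^{2-\kappa/(2\kappa+10d)+o(1)}$.

*Proof.* With no grid, $Q_k\le1$ and $b_k\le4dk$. Take $\theta=1/2$ in (3). Since $4\ln(2+\sqrt2)<5$, we get $W_k=O(N^{3/2}e^{5dk})$. Now choose $\ell=\lceil\ln N/(2\kappa+10d)\rceil$. ∎

A sampled limit cycle need not satisfy (2). In that regime we use instead the fact that certain diagonals are nearly copies of one another.

**Theorem 3.** Let $x_i=\psi(i\omega)+e_i$, where $\psi$ is Lipschitz on $\mathbb R^\nu/\mathbb Z^\nu$, $\omega\in\mathbb R^\nu$ is arbitrary, and $e_i$ decays exponentially. Let $\delta_h$ be drawn from a bounded density. Let $\delta_l$ be zero or also have a bounded density. Then the expected running time is $\tilde O(N^{2-1/\nu})$, which is $\tilde O(N)$ for $\nu=1$.

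*Proof.* The procedure has four stages and is exact on every input.

*Near periods.* Put $i_0=\lceil\ln^2N\rceil$. One fast convolution and prefix sums give

$$V(q)=\sum_{i>i_0}(x_{i+q}-x_i)^2$$

for all $q<N$, the sum running over the available indices. For each $a\ge0$ with $2^a<N$, let $q_a$ minimize $V$ on $[1,2^a]$.

By Dirichlet's theorem, some $q\le2^a$ has $q\omega$ within $2\cdot2^{-a/\nu}$ of $\mathbb Z^\nu$ in the maximum norm. Also $e_i=O(1/N)$ for $i>i_0$. Hence $V(q_a)=O(N2^{-2a/\nu})$, and Cauchy–Schwarz gives

$$\sum_i|x_{i+q_a}-x_i|=O\big(i_0+N2^{-a/\nu}\big). \tag{6}$$

*Differences between diagonals.* For $2^a\le\Delta<2^{a+1}$, we build diagonal $\Delta$ from diagonal $\Delta-q_a$. A test can have different outcomes on these two diagonals only if, for its scalar indices $i$ and $j=i+\Delta$, the number $x_i-c$ lies between $x_j$ and $x_{j-q_a}$, endpoints included.

For each $a$, $j$ and $c\in\Gamma$, list all such $i$ with $2^a\le j-i<2^{a+1}$. This is a rectangle query on the points $(i,x_i)$. A range tree [9] answers it in time $O(\log^2N)$ plus the size of the output. Each listed pair marks at most $d$ entries of diagonal $j-i$, which we recompute from (1).

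For fixed $a,i,j$, the values of $c$ for which the pair is listed form an interval of length $|x_j-x_{j-q_a}|$. By (6), the expected number of marked entries is therefore

$$O\Big(\sum_a2^a\big(i_0+N2^{-a/\nu}\big)\Big)=\tilde O(N^{2-1/\nu}).$$

*Shared storage.* Store each diagonal as the leaves of a complete binary tree of depth $O(\log N)$, padded with zeros at both ends. Build diagonal $0$ directly.

To obtain diagonal $\Delta$, take the tree of $\Delta-q_a$, set the positions beyond $N-\Delta$ to zero, and rewrite the marked entries. Use path copying [20], with shared all-zero subtrees. The truncation and each rewrite then create $O(\log N)$ nodes. At each node, store the lengths of its initial and final runs of ones.

*Counting.* Each line lies between two consecutive zeros. Assign it to their lowest common ancestor. A node whose two children both contain a zero accounts for exactly one pair of consecutive zeros. The gap between them is the final run of the left child plus the initial run of the right child.

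One pass downward through the shared structure counts how often each node occurs in the trees of the diagonals $\Delta\ge1$. Add this multiplicity to the histogram at the node's gap length, if that length is positive. Finally, double the counts by symmetry and add the main diagonal. The cost of this stage is linear in the number of nodes. ∎

The case $\nu=1$ includes every orbit attracted to a hyperbolic stable equilibrium or limit cycle, at any sampling interval.

### D. Arbitrary series

Some restriction on the data is needed. The Orthogonal Vectors problem asks whether two lists of $M$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each list. The Strong Exponential Time Hypothesis (SETH) implies that for every $\gamma>0$ there is $c$ such that this problem, with $D=c\log M$, cannot be solved in time $O(M^{2-\gamma})$ [21].

We adapt the wildcard encoding of Abboud, Williams and Yu [22], adding tags to suppress matches within a list.

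**Theorem 4.** Under SETH, there is no $\gamma>0$ for which $L_{\max}$ can be computed in time $O(N^{2-\gamma})$ on a word RAM. This holds even for $d=1$, corridor $[0,3/2]$, and values in $\{0,1,2,4\}$.

*Proof.* We may assume that no input vector is zero. For each vector, write three consecutive segments. The first two carry that vector, and the third carries the all-ones vector.

Give the $3M$ segments of each list distinct tags in $\{0,2\}^t$, where $t=\lceil\log_23M\rceil$. A segment carrying $u$ in the first list, or $v$ in the second, is respectively

$$(4,\ \mathrm{tag},\ 1^t,\ 1+u_1,\dots,1+u_D)\quad\text{or}\quad(4,\ 1^t,\ \mathrm{tag},\ 1-v_1,\dots,1-v_D).$$

Each segment has length $s=1+2t+D$. Their concatenation has length $N=6Ms$.

Two different segments match entry by entry exactly when they come from different lists and carry orthogonal vectors. The value $4$ matches only itself. So an off-diagonal line whose rows cover a whole segment aligns it with another, matching segment.

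Any $2s$ consecutive rows contain a whole segment. Thus $L_{\max}<2s$ if there is no orthogonal pair. An orthogonal pair, with each vector written twice, gives $L_{\max}\ge2s$. For $D=c\log M$ we have $N=O(M\log M)$, and the theorem follows. ∎

The same construction shows that, under SETH, $H$ cannot be deleted from (4). Every third segment matches no other segment, so $L_{\max}<4s=O(\log N)$ in all these instances.

Take a smooth horseshoe with four branches, and a generic observable within $1/16$ of the branch labels $0,1,2,4$. For almost every such observable, $3/2\notin E$. Each instance is the itinerary of an orbit. For fixed $\sigma\le1/16$, a finite lookup table converts it into a $(T,\sigma)$-record with the same plot. If (4) held with $H=0$ at this threshold, then $\ell=4s$ and a small $\gamma$ would solve Orthogonal Vectors in time $O(M^{3/2})$ for every fixed $c$.

### E. Application to the PO reaction

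Take a bounded trajectory of Olsen's model, sampled at interval $h$, and let $K$ be its closure. After cutting off the vector field far from $K$, the time-$h$ map is a smooth diffeomorphism of $\mathbb R^4$.

Suppose $K$ contains at most countably many equilibria and closed orbits. A periodic point of the time-$h$ map is either an equilibrium or lies on a closed orbit whose period is a rational multiple of $h$. The standing assumption therefore holds for all but countably many $h$.

The results then apply to the two regimes examined in [3] as follows.

- **Periodic regime.** If the trajectory approaches a hyperbolic stable cycle, including any such cycle of the period-doubling cascade, Theorem 3 gives time $\tilde O(N)$ on average over thresholds.
- **Chaotic regime.** If (2) holds, Theorem 2 gives strongly subquadratic time for any measured concentration. For a generic observable and generic thresholds, Theorem 1 gives the exponent $1+H/(H+\kappa)$. This tends to $1$ as $\delta_h\to0$, provided $\kappa$ stays bounded away from zero, as it does under the hypotheses of the Proposition.

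We do not prove the countability assumption or (2) at any particular value of $k_3$. They affect only the running time. The output is always the histogram of the full matrix (1).

## III. Conclusions

The loss of resolution accepted in [3], and the quadratic cost of later exact methods, can both be avoided for broad classes of dynamical data. For smooth chaotic systems with exponentially decaying line counts, the excess of the running-time exponent over $1$ is bounded in terms of the tail entropy. It vanishes on hyperbolic attractors at small thresholds. Stable cycles also admit almost linear time, while arbitrary series require essentially quadratic time under SETH.

These bounds are asymptotic. Their constants come partly from compactness and may be large, and we report no implementation. Norms other than the maximum norm, and chaotic records with power-law line distributions, remain open.
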